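\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Eh}{\mathcal E^h}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}

\title[Thin-walled beams at large deflections]{Thin-walled beams at large deflections: rod theories, wall buckling and folds from 3D nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite bending of a nonlinearly elastic beam whose cross-section, of diameter $h$ and thickness $\delta_h$, is a thin neighbourhood of an open or closed curve. For $\delta_h\gg h^{3/2}$ the energy $\Gamma$-converges to a Kirchhoff rod with Bredt's torsional stiffness if the curve is closed, and to an isotropic Euler elastica if it is open. The threshold $h^{3/2}$ is optimal in both classes. For tubes with $\delta_h\sim h^{3/2}$, Kirchhoff's energy is the $\Gamma$-limit at a given configuration if and only if its stress does not exceed the buckling load of the flat walls. A tape spring can be folded without stretching at a cost which is optimal up to a logarithm, and it loses all bending stiffness once $\delta_h^2|\log h|\ll h^3$.
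\end{abstract}
\maketitle

\section{Introduction}

Tubes, box girders and tape measures have two small dimensions: the diameter $h$ of the cross-section, and the much smaller thickness $\delta_h$ of the wall. When such a beam is bent through a finite angle it may behave like a rod, its walls may buckle, or it may fold sharply. In this paper we derive the rod theories by $\Gamma$-convergence and find the thickness at which they stop being valid.

For a cross-section of fixed shape, Kirchhoff's rod theory was derived by Mora and M\"uller \cite{MM} from the rigidity estimate of \cite{FJM}. The constants in their proof degenerate as $\delta_h/h\to0$. Thin rectangular cross-sections were treated by Freddi, Mora and Paroni \cite{FMP1,FMP2}; see also \cite{MaM} for prestrained ribbons. Our starting point is the work of Davoli \cite{D} on curved open cross-sections. It identifies the limit models for energies of order at most $\delta_h^4$, where the deformations are close to a rigid motion, and leaves the larger scalings open. Open and closed thin-walled sections were studied within linear elasticity in \cite{DFP}, and narrow shallow shells within von K\'arm\'an theory in \cite{PP}. To our knowledge, no derivation from nonlinear elasticity covers finite bending of a curved or closed thin-walled section.

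We use the model of \cite{D}. The beam is
$$\Omega_h=\{x_1e_1+h\gamma(s)+\delta_htn(s):\ 0<x_1<L,\ |t|<\tfrac12\},$$
where $\gamma$ is a smooth planar curve with normal $n$, which we also allow to be closed. Its energy is
$$\Eh(u)=\frac1{h\delta_h}\int_{\Omega_h}W(\nabla u)\,dx .$$
Finite bending has energy of order $h^2$, which is much larger than $\delta_h^2$. We show that the behaviour of $h^{-2}\Eh$ is governed by
$$\mu:=\lim_{h\to0}\frac{\delta_h^2}{h^3}\in[0,+\infty].$$

In the regime $\mu=+\infty$ we obtain compactness and $\Gamma$-convergence for every $\gamma$ (Corollary \ref{main}).
\begin{itemize}
\item If $\gamma$ is closed, the limit is the Kirchhoff energy
$$\mathcal J(r,R)=\frac12\int_0^LQ_\gamma(R^TR')\,dx_1,\qquad R\in W^{1,2}((0,L);SO(3)),\quad r'=Re_1 .$$
For isotropic materials the torsional stiffness in $Q_\gamma$ is given by Bredt's formula.
\item If $\gamma$ is open, the limit is Euler's elastica
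$$\mathcal J_0(r)=\frac12\,\mathbb E I_{\min}\int_0^L|r''|^2\,dx_1,\qquad |r'|=1 .$$
Here $\mathbb E$ is Young's modulus and $I_{\min}$ is the smaller principal moment of inertia of $\gamma$. The limit is isotropic whatever the shape of the section, because the beam twists at no cost so as to bend about its weak axis.
\end{itemize}

In the critical regime $0<\mu<+\infty$ we characterize the validity of Kirchhoff's theory for tubes. The $\Gamma$-limit at a rod $(r,R)$ equals $\mathcal J(r,R)$ \emph{if and only if} $R^TR'\in\K_\mu$ almost everywhere. The convex set $\K_\mu$ consists of the curvatures and twists whose stress satisfies the classical buckling criterion \cite{TG} on each flat wall, with clamped edges. Thus the engineering criterion for local buckling gives the exact range in which rod theory describes global minimizers. A tube without flat walls is a Kirchhoff rod for every $\mu>0$. For a tube with a flat wall, $\mathcal J$ is the $\Gamma$-limit only when $\mu=+\infty$.

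In the regime $\mu=0$ the competing mechanism is folding (Theorem \ref{folds}). For every $\gamma$, the axis remains straight at energies much smaller than $\min\{h^2,\delta_h^2/h\}$. If $\gamma$ is a circular arc, that is, for a tape spring, we construct folds of any angle with energy
$$C\,\frac{\delta_h^2}{h}\,|\log h| .$$
They are exact isometries of the mid-surface, which winds helically on both sides of the fold. They are much cheaper than the usual symmetric fold, whose transition zone has length $h^{3/2}\delta_h^{-1/2}$ \cite{B} and hence energy of order $\delta_h^{3/2}h^{-1/2}$. It follows that a tape spring is an elastica if $\delta_h^2\gg h^3$, and a string with no bending stiffness if $\delta_h^2|\log h|\ll h^3$. For an arc of logarithmic spiral a fold costs only $C\delta_h^2/h$, so the elastica limit fails for every finite $\mu$. Finally, \emph{every} thin-walled beam is a string when $\delta_h\ll h^{5/3}$. In particular, Brazier's theory of ovalization \cite{Br}, which concerns $\delta_h\sim h^2$, cannot describe global minimizers in this model.

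Some questions remain open. We do not compute the $\Gamma$-limit outside $\K_\mu$. For general curves, including the full circle, we do not locate the transition between $h^{3/2}$ and $h^{5/3}$. As in \cite{D}, self-intersections are not excluded.

The main difficulty is that on a piece of length $h$ the deformation gradient is close to a rotation only up to $h/\delta_h$ times the strain. We define a moving frame by orthogonality to three equilibrated stress fields. Its derivative is then bounded by the strain plus the \emph{square} of the rigidity error (Lemma \ref{frame}). The quadratic term is negligible when $\mu=+\infty$. When $\mu$ is finite it is of leading order, and we control it by a nonlinear stability inequality which allows the energy to concentrate (Proposition \ref{stab}). The blow-up in that proof uses the identification of the bending strain in \cite{FJM2,LMP}. For other links between buckling and dimension reduction see \cite{LM,GH}.

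Section \ref{s2} fixes the setting, and Section \ref{s3} contains the rigidity estimates. Section \ref{s4} introduces the limit energies and the set $\K_\mu$. Compactness, the liminf inequality and the recovery sequences are treated in Sections \ref{s5}, \ref{s6} and \ref{s7}. Folds are constructed in Section \ref{s8}.

\medskip
\noindent{\bf Notation.} A prime denotes the derivative in $x_1$ and a dot the derivative in $s$. The identity matrix is $Id$, and $M:N=\operatorname{tr}(M^TN)$. We often omit the index $h$.

\section{Setting of the problem}\label{s2}

Let $\gamma=\gamma_2e_2+\gamma_3e_3$ be a simple $C^\infty$ curve of length one, parametrized by arclength. It is either \emph{open}, with $s\in[0,1]$, or \emph{closed}, with $s\in\R/\mathbb Z$. In the closed case all functions of $s$ are periodic. We set $\tau=\dot\gamma$, $n=e_1\times\tau$ and $k=\dot\tau\cdot n$, and assume $k\not\equiv0$. A \emph{flat wall} is a connected component of the interior of $\{k=0\}$. We choose the axes so that
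$$\int_0^1\gamma\,ds=0,\qquad\int_0^1\gamma_2\gamma_3\,ds=0,$$
and put $I_j=\int_0^1\gamma_j^2\,ds>0$ and $I_{\min}=\min\{I_2,I_3\}$. We assume that
$$\eta:=\delta_h/h\to0$$
and that $\mu=\lim\eta^2/h$ exists in $[0,+\infty]$.

The density $W:\mathbb M^{3\times3}\to[0,+\infty]$ is continuous and frame indifferent. It vanishes on $SO(3)$, is $C^2$ near $SO(3)$, and satisfies $W\ge c\dist^2(\cdot,SO(3))$ with $c>0$. The form $Q_3(G)=\mathbb LG:G$, with $\mathbb L=D^2W(Id)$, depends only on $\sym G$ and is positive definite on symmetric matrices. With $G_{tan}=(e_1|\tau)^TG(e_1|\tau)$, we define
$$\mathbb E=\min\{Q_3(G):G_{11}=1\},\qquad Q_2(s,B)=\min\{Q_3(G):G_{tan}=B\}.$$

Let $S=(0,1)\times(-\frac12,\frac12)$, $\Omega=(0,L)\times S$ and $\psi^h(x_1,s,t)=x_1e_1+h\gamma+\delta_htn$. For $u^h\in W^{1,2}(\Omega_h;\R^3)$ and functions $r,R$ of $x_1$, we write $u^h\to r$ if $u^h\circ\psi^h\to r$ in $L^2(\Omega)$. We write $u^h\to(r,R)$ if in addition $\nabla u^h\circ\psi^h\to R$ in $L^2(\Omega)$; then $r'=Re_1$. The functional $\mathcal J$ is $+\infty$ unless $R\in W^{1,2}((0,L);SO(3))$ and $r'=Re_1$. The functional $\mathcal J_0$ is $+\infty$ unless $r\in W^{2,2}$ and $|r'|=1$.

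Most estimates are made after a dilation by $1/h$. For $x\in(0,L/h)$ let
$$y(x,s,t)=h^{-1}u(\psi^h(hx,s,t)),\qquad F(x,s,t)=\nabla u(\psi^h(hx,s,t)),$$
so that
\begin{equation}\label{dy}
\partial_xy=Fe_1,\qquad\partial_sy=(1-\eta tk)F\tau,\qquad\partial_ty=\eta Fn .
\end{equation}
The mean over a cross-section is $\av f=\int_Sf\,(1-\eta tk)\,ds\,dt$. If $f$ depends only on $s$, it equals $\int_0^1f\,ds$. We set
$$E(J)=\int_J\av{W(F)}\,dx,\qquad E=E((0,L/h))=\Eh(u)/h .$$

Choose measurably a rotation $P_F$ nearest to $F$, and write $F=P_F(Id+U)$. The strain $U$ is symmetric, $|U|=\dist(F,SO(3))$, and $W(F)=W(Id+U)$. Let $U^\flat=U$ where $|U|\le\sqrt\eta$, and $U^\flat=0$ elsewhere. Then
\begin{equation}\label{trunc}
W(F)\ge(\tfrac12-o(1))\,Q_3(U^\flat),\qquad\int_J\av{|U-U^\flat|}\,dx\le C\eta^{-1/2}E(J).
\end{equation}

\section{Preliminary results}\label{s3}

For an interval $J\subset(0,L/h)$ let
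$$\omega(J)=\min_{P\in SO(3)}\|F-P\|_{L^2(J\times S)} .$$
The first lemma is standard; compare \cite[Theorem 6]{FJM2} and \cite[Theorem 5.1]{D}.

\begin{lem}\label{rig}
If $|J|\ge1$, there is a matrix field $\bar R\in W^{1,2}(J\times(0,1))$, independent of $t$, with
$$\|F-\bar R\|^2_{L^2(J\times S)}+\eta^2\|\nabla\bar R\|_{L^2}^2\le CE(J),$$
where $C$ does not depend on $J$ or $\eta$. If $|J|=1$, then $\omega(J)^2\le C\eta^{-2}E(J)$.
\end{lem}

\begin{proof}
The rigidity estimate \cite[Theorem 3.1]{FJM} states that on a bounded Lipschitz domain
$$\min_{P\in SO(3)}\|\nabla v-P\|_{L^2}\le C\|\dist(\nabla v,SO(3))\|_{L^2}.$$
The constant is invariant under dilations and uniform over uniformly bi-Lipschitz images of a cube. Divide $J\times(0,1)$ into rectangles with sides comparable to $\eta$. Apply the estimate to the part of the dilated body over each rectangle and its neighbours. Interpolating the resulting rotations by a partition of unity at scale $\eta$ gives $\bar R$. The last assertion follows from Poincar\'e's inequality for $\bar R$.
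\end{proof}

For open sections $\omega(J)$ need not be small when $E$ is of order $\eta^2$, as we shall see in Section \ref{s8}. For tubes it is small.

\begin{lem}\label{nokink}
Let $\gamma$ be closed and $E\le C\eta^2$. If $\I$ is a compact subinterval of $(0,L)$, then $\omega(J)\to0$ uniformly over the unit intervals $J\subset\I/h$.
\end{lem}

\begin{proof}
Take any sequence of such intervals and translate them to $(0,1)$. Apply Lemma \ref{rig} on the whole beam. Along a subsequence, $F\to R_*$ in $L^2_{loc}$, where $R_*:\R\times\R/\mathbb Z\to SO(3)$ and $\nabla R_*\in L^2(\R\times\R/\mathbb Z)$. By \eqref{dy}, $y$ converges up to constants to a map $Y(x,s)$ with $\nabla Y=(R_*e_1|R_*\tau)$. Thus $Y\in W^{2,2}_{loc}(\R^2;\R^3)$ is an isometric immersion, $1$-periodic in $s$.

We use the developability theorem of \cite{P}. A $W^{2,2}$ isometric immersion of a disc is $C^1$ in its interior. Moreover, each point either has a neighbourhood on which the gradient is constant, or lies on a chord along which the gradient is constant. Let $p$ be a point near which $\nabla Y$ is not constant. Using larger and larger discs centred at $p$, we find a whole line $p+\R e$, with $e=(\cos\theta,\sin\theta)$, along which $\nabla Y$ is constant. By periodicity,
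$$|\rho|=|Y(p+\rho e)-Y(p)|\le|\rho\cos\theta|+1\qquad\text{for all }\rho\in\R .$$
Hence the line is parallel to the $x$-axis.

It follows that $\nabla Y$ is constant on every line $s=\mathrm{const}$ containing such a point. On the other lines $s=\mathrm{const}$ it is locally constant. So $R_*$ does not depend on $x$. Since $\nabla R_*$ is square integrable on the infinite cylinder, $R_*$ is constant.
\end{proof}

We now construct the moving frame. Let $X=\gamma+\eta tn-\av{\gamma+\eta tn}$. Given a rotation field $R(x)$, set
$$A=R^T\partial_xR,\qquad H=R^TF-Id,\qquad z=R^T(y-\av y).$$
We have $|U|\le|H|$. From $F^TF=(Id+U)^2$ and from \eqref{dy} we obtain
\begin{gather}
\sym H=U+\tfrac12U^2-\tfrac12H^TH,\label{symH}\\
\partial_xz=He_1-\av{He_1}-Az .\label{dz}
\end{gather}
If $\gamma$ is closed, periodicity of $y$ gives
\begin{equation}\label{per}
\av{e_1\cdot H\tau}=\int_S Re_1\cdot\partial_sy\,ds\,dt=0 .
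\end{equation}

\begin{lem}\label{frame}
There is $\omega_0>0$ such that the following holds for small $\eta$. Let $|J_0|\ge1$, and suppose that $\omega(J)\le\omega_0$ for all unit intervals $J\subset J_0$. Then there is $R\in W^{1,2}(J_0;SO(3))$ such that, for all such $J$ and for $j=2,3$,
\begin{gather}
\|H\|_{L^2(J\times S)}+\sup_{x\in J}\|z-X\|_{L^2(S)}\le C\omega(J),\label{f1}\\
\av{\gamma_jz_1}=0,\qquad\av{\gamma_jz_2}A_{12}+\av{\gamma_jz_3}A_{13}=\av{\gamma_jH_{11}},\label{f2}\\
|Ae_1|\le C\av{|U|+|H|^2}.\label{f3}
\end{gather}
If $\gamma$ is closed, then also
\begin{equation}\label{f4}
|A|\le C\av{|U|+|U|^2+|He_1||H|}.
\end{equation}
\end{lem}

\begin{proof}
Let $f^2=\gamma_2e_1$ and $f^3=\gamma_3e_1$. Let $f^1=\tau$ if $\gamma$ is closed, and $f^1=e_1\times\gamma$ if it is open. These fields have mean zero. On skew matrices, the map $A\mapsto(\int_0^1f^j\cdot A\gamma\,ds)_{j=1,2,3}$ equals $(c_\gamma A_{32},I_2A_{12},I_3A_{13})$. Here $|c_\gamma|$ is twice the enclosed area in the closed case and $I_2+I_3$ in the open case. So the map is invertible.

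Let $P$ attain $\omega(J)$, and put $w=P^T(y-\av y)-X$. By \eqref{dy} and Poincar\'e's inequality on $S$, $\|w\|_{W^{1,2}(J\times S)}\le C\omega(J)$. Hence $\sup_J\|w\|_{L^2(S)}\le C\omega(J)$. By the implicit function theorem, the three equations
\begin{equation}\label{orth}
\av{f^j\cdot(z-X)}=0,\qquad j=1,2,3,
\end{equation}
have a unique solution $R(x)$ in a fixed neighbourhood of $P$. The matrix $P^TR$ is a smooth function of the moments $\av{w\otimes f^j}$, and $|R-P|\le C\|w\|_{L^2(S)}$. The rotations $P$ of two overlapping intervals differ by at most $C\omega_0$, because $\gamma$ spans a plane. By uniqueness the local solutions agree if $\omega_0$ is small. This gives $R\in W^{1,2}$ and \eqref{f1}.

Differentiating \eqref{orth} and using \eqref{dz}, we get
$$\av{f^j\cdot Az}=\av{f^j\cdot He_1}.$$
For $j=2,3$ this is the second identity in \eqref{f2}; the first is \eqref{orth}. The twist $A_{32}$ does not appear in these two equations, and their matrix is close to $\operatorname{diag}(I_2,I_3)$. So \eqref{f3} follows from \eqref{symH}.

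If $\gamma$ is closed, \eqref{per} shows that the right-hand side for $j=1$ is $2\av{\tau\cdot(\sym H)e_1}$. All three right-hand sides then involve only $(\sym H)e_1$, and \eqref{symH} gives \eqref{f4}.
\end{proof}

\section{Limit energies and stable stresses}\label{s4}

Let $A$ be a skew matrix. We call a symmetric field $G(s)$ \emph{admissible} for $A$ if $G_{11}-e_1\cdot A\gamma$ is constant and, when $\gamma$ is closed,
$$\int_0^12e_1\cdot G\tau\,ds=\int_0^1\tau\cdot A\gamma\,ds .$$
We define
$$Q_\gamma(A)=\min\Big\{\int_0^1Q_3(G)\,ds:\ G\in L^2\text{ admissible for }A\Big\}.$$
For open $\gamma$,
\begin{equation}\label{Qopen}
Q_\gamma(A)=\mathbb E\,(I_2A_{12}^2+I_3A_{13}^2).
\end{equation}
For closed $\gamma$ the form is positive definite. If the material is isotropic with shear modulus $\mathbb G$ and $\gamma$ encloses the area $\mathcal A$, it is the sum of \eqref{Qopen} and Bredt's term $4\mathbb G\mathcal A^2A_{32}^2$.

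By a \emph{stress} we mean a field
$$\Sigma(s)=\sigma(s)\,e_1\otimes e_1+q\,(e_1\otimes\tau+\tau\otimes e_1)$$
with $\sigma$ smooth and $q$ constant.

\begin{lem}\label{cell}
The minimizer $G_A$ is smooth and linear in $A$. The field $\Sigma_A=\mathbb LG_A$ is a stress with $\int_0^1\sigma\,ds=0$. The bilinear form of $Q_\gamma$ is
\begin{equation}\label{bil}
Q_\gamma(A,\tilde A)=\int_0^1\Sigma_Ae_1\cdot\tilde A\gamma\,ds .
\end{equation}
There are $a\in\R$ and smooth vector fields $\alpha(s)$, $\beta(s)$, all linear in $A$, such that
\begin{equation}\label{corr}
G_A=\sym\big((ae_1+A\gamma)\otimes e_1+\dot\beta\otimes\tau+\alpha\otimes n\big).
\end{equation}
\end{lem}

\begin{proof}
The Euler--Lagrange equations say that $\Sigma_A$ has the form of a stress, that $\int\sigma=0$, and that $q=0$ in the open case. The relation $(\mathbb L^{-1}\Sigma_A)_{11}=a+e_1\cdot A\gamma$ can be solved for $\sigma$, which is therefore smooth. Formula \eqref{bil} is $\int\Sigma_A:G_{\tilde A}$.

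For \eqref{corr}, put $\dot\beta_1=2e_1\cdot G_A\tau-\tau\cdot A\gamma$, $\dot\beta\cdot\tau=\tau\cdot G_A\tau$ and $\dot\beta\cdot n=c\cdot n$, with a constant vector $c\perp e_1$. In the closed case $\beta_1$ is periodic by admissibility. Since $\int n\otimes n$ is invertible on $e_1^\perp$, a suitable $c$ makes the other two components periodic. The remaining entries of $G_A$ determine $\alpha$.
\end{proof}

Let $\gamma$ be closed and $\mu<+\infty$. We call a stress \emph{stable} if
\begin{equation}\label{Pi}
\Pi_\Sigma(v):=\iint\Big(\frac\mu{12}Q_2(s,\nabla^2v)+\sigma v_x^2+2qv_xv_s\Big)dx\,ds\ge0
\end{equation}
for every flat wall $\mathcal W$ and every $v\in C_c^\infty(\R\times\mathcal W)$. This is the linear stability condition for an infinite plate strip with clamped edges. If $\mu=+\infty$, every stress is called stable. We set
$$\K_\mu=\{A\text{ skew}:\ \Sigma_A\text{ is stable}\}.$$

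\begin{oss}\label{remK}
The set $\K_\mu$ is closed and convex, and contains $0$. For $\mu>0$ it is a neighbourhood of $0$, by Poincar\'e's inequality. If there are no flat walls, it contains all skew matrices. If there is a flat wall and $\mu<+\infty$, it does not. Indeed, let $A=e_3\otimes e_2-e_2\otimes e_3$. Then $q\ne0$, by \eqref{bil} and $Q_\gamma(A)>0$. Hence $\iint(\sigma v_x^2+2qv_xv_s)<0$ for a suitable oscillating $v$, and large multiples of $A$ are not in $\K_\mu$.
\end{oss}

The next lemma shows that on a long tube only the flat walls can destabilize an infinitesimal isometry. Fix an even function $\varphi\in C_c^\infty(-1,1)$, $\varphi\not\equiv0$, and let $\varphi_T(x)=\varphi(x/T)$.

\begin{lem}\label{lin}
Let $\gamma$ be closed, $0<\mu<+\infty$, $\Sigma$ stable and $T\ge1$. Let $V\in W^{2,2}((-T,T)\times\R/\mathbb Z;\R^3)$ satisfy
\begin{equation}\label{inf}
\partial_xV_1=0,\quad\partial_xV\cdot\tau+\partial_sV_1=0,\quad\partial_sV\cdot\tau=0,\quad\int_0^1V_1\gamma\,ds=0 .
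\end{equation}
Then
$$\iint\varphi_T^2\Big(\frac\mu{12}Q_2(s,n\cdot\nabla^2V)+\sigma|\partial_xV|^2+2q\,\partial_xV\cdot\partial_sV\Big)\ge-\frac CT\|\nabla V\|_{W^{1,2}}^2,$$
where $C$ is independent of $T$ and depends on $\Sigma$ only through $\|\Sigma\|_\infty$.
\end{lem}

\begin{proof}
Assume $\|\nabla V\|_{W^{1,2}}=1$. All norms, including those implicit in $O(1/T)$, are taken on $(-T,T)\times(0,1)$.

For each $s$, let $V^0(s)+xV^1(s)$ be the projection of $V(\cdot,s)$ onto affine functions in $L^2(\varphi_T^2dx)$. By \eqref{inf}, the functions $V_1$, $V\cdot\tau$ and $kV\cdot n=\partial_s(V\cdot\tau)$ are affine in $x$. Therefore
$$V=V^0+xV^1+vn,\qquad kv=0,$$
and $v(\cdot,s)$ is orthogonal to affine functions in $L^2(\varphi_T^2dx)$. The projection commutes with $\partial_s$, so
$$\|\dot V^0\|+\|\ddot V^0\|+T\|\dot V^1\|+T\|\ddot V^1\|\le C .$$
Thus $V^1=c+O(1/T)$ with a constant vector $c\perp e_1$. Since $\partial_sV_1=-V^1\cdot\tau$, we have $V_1=-c\cdot\gamma+\mathrm{const}+O(1/T)$. The last condition in \eqref{inf} then gives $\|c\|\le C/T$. Hence $\|V^1\|\le C/T$.

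For almost every $x$ the function $v(x,\cdot)$ is $C^1$. So $v$ and $v_s$ vanish on the closure of $\{k\ne0\}$, which is the complement of the flat walls. It follows that $\nabla(vn)=n\otimes\nabla v$, and likewise for second derivatives. With Poincar\'e's inequality in $s$ we get $\|v\|_{W^{2,2}}\le C$. Moreover $\varphi_Tv\in W^{2,2}_0(\R\times\mathcal W)$ for each flat wall, so $\Pi_\Sigma(\varphi_Tv)\ge0$.

Put $\theta=n\cdot(\dot V^0+x\dot V^1)$ and $b=n\cdot(\ddot V^0+x\ddot V^1)$. Then
\begin{gather*}
\partial_xV=v_xn+O(1/T),\qquad n\cdot\partial_sV=v_s+\theta,\\
n\cdot\nabla^2V=\nabla^2v+\operatorname{diag}(0,b)+O(1/T).
\end{gather*}
Insert these in the integral and drop the nonnegative term quadratic in $b$. The mixed terms are integrals of $\varphi_T^2$ times $\theta v_x$, $bv_{xx}$, $bv_{xs}$ and $bv_{ss}$, with coefficients depending only on $s$. The first three are $O(1/T)$, by integration by parts in $x$. The last is zero by orthogonality. The remaining terms equal $\Pi_\Sigma(\varphi_Tv)+O(1/T)$.
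\end{proof}

\section{Compactness results}\label{s5}

We begin with a lower bound for the energy needed to bend the axis. It holds for all $\gamma$ and all $\mu$.

\begin{prop}\label{straight}
If $\Eh(u^h)=o(\min\{h^2,\delta_h^2/h\})$ and $u^h\to r$, then $r'$ is a constant unit vector.
\end{prop}

\begin{proof}
We have $E=o(\min\{h,\eta^2\})$. By Lemma \ref{rig}, Lemma \ref{frame} applies on the whole beam, and $\int\av{|H|^2}\,dx\le CE/\eta^2\to0$. By \eqref{f3},
$$\int_0^{L/h}|\partial_xRe_1|\,dx\le C\big(\sqrt{E/h}+E/\eta^2\big)\to0 .$$
Since $\partial_1(u^h\circ\psi^h)=Re_1+RHe_1$, the claim follows.
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{hyp}
\Eh(u^h)\le Ch^2,\qquad\text{and either $\mu=+\infty$, or $\mu>0$ and $\gamma$ is closed.}
\end{equation}
Then $E\le Ch\le C\eta^2$. Let $\I$ be a compact subinterval of $(0,L)$. By Lemma \ref{rig} if $\mu=+\infty$, and by Lemma \ref{nokink} otherwise, $\omega(J)\to0$ uniformly over unit intervals $J\subset\I/h$. So the frame of Lemma \ref{frame} is defined on $\I/h$, and
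\begin{equation}\label{bounds}
\begin{gathered}
\int_0^{L/h}\av{|U|^2}\,dx\le Ch,\qquad\int_0^{L/h}\av{|U-U^\flat|}\,dx\to0,\\
\int_{\I/h}\av{|H|^2}\,dx\le C\frac h{\eta^2},\qquad\sup_{\I/h}\|z-\gamma\|_{L^2(S)}\to0 .
\end{gathered}
\end{equation}
The constants do not depend on $\I$. We return to the original variable by setting $R^h(x_1)=R(x_1/h)$ and $A^h=(R^h)^T(R^h)'$. Thus $A^h\,dx_1=A\,dx$. For closed $\gamma$, \eqref{f4} and \eqref{bounds} give $\|A^h\|_{L^1(\I)}\le C$.

A \emph{stress field} is a smooth function $\Sigma(x_1,s)$, compactly supported in $x_1\in(0,L)$, such that each $\Sigma(x_1,\cdot)$ is a stress. In integrals with respect to $x$, functions of $x_1$ are evaluated at $x_1=hx$.

\begin{lem}\label{work}
Assume \eqref{hyp}, and let $\gamma$ be closed. If $\Sigma$ is a stress field with $\int_0^1\sigma\,ds=0$ for all $x_1$, then
$$\int\av{\Sigma:H}\,dx=\int_0^L\!\!\int_0^1\Sigma e_1\cdot A^h\gamma\,ds\,dx_1+o(1).$$
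\end{lem}

\begin{proof}
The field $\Sigma e_1=\sigma e_1+q\tau$ has mean zero. By \eqref{per} and \eqref{dz},
$$\av{\Sigma:H}=\av{\Sigma e_1\cdot He_1}=\av{\Sigma e_1\cdot Az}+\av{\Sigma e_1\cdot\partial_x(z-X)} .$$
In the first term we may replace $z$ by $\gamma$, because $A^h$ is bounded in $L^1$. In the second we integrate by parts. Since $\partial_x\Sigma=O(h)$ on an interval of length $O(1/h)$, its integral is at most $C\sup\|z-X\|_{L^2(S)}\to0$.
\end{proof}

Let $B(x,s)=12\int_{-1/2}^{1/2}tU^\flat\,dt$ be the bending part of the strain. The next result says that bending compensates the work of a stable stress on the quadratic term in \eqref{symH}.

\begin{prop}\label{stab}
Assume \eqref{hyp}, and let $\gamma$ be closed. Let $\Sigma$ be a stress field which is stable for every $x_1$, and set
$$g(x)=\frac1{12}\int_0^1Q_3(B)\,ds+h\av{\Sigma:H^TH}.$$
Then $\liminf_{h\to0}h^{-1}\int_0^{L/h}g\,dx\ge0$.
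\end{prop}

\begin{proof}
If $\mu=+\infty$, the claim follows from \eqref{bounds}. Let $\mu<+\infty$ and fix $T\ge1$. Extend $g$ and the energy density by zero outside the beam. We claim that, uniformly in $x_0\in\R$,
\begin{equation}\label{loc}
\int\varphi_T^2(x-x_0)g(x)\,dx\ge-\Big(\frac CT+o(1)\Big)E((x_0-T,x_0+T)),
\end{equation}
with $C$ independent of $T$. Integrating \eqref{loc} in $x_0$ gives $\int g\ge-(C/T+o(1))E$, with a new constant. Since $E\le Ch$ and $T$ is arbitrary, this proves the proposition.

To prove \eqref{loc}, take an arbitrary sequence of points $x_0=x_0(h)$ and pass to subsequences freely. We may assume that the window $J=(x_0-T,x_0+T)$ meets the support of $\Sigma$, since otherwise $g\ge0$ on it. We may also assume that $\lambda:=E(J)^{1/2}/\eta$ is positive, since otherwise $g=0$ on $J$. Translate so that $x_0=0$. The stresses on $J$ converge uniformly to one stable stress, which we still call $\Sigma$.

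Suppose first that $\lambda$ is bounded away from zero. By Lemma \ref{nokink} and \eqref{f1}, $\|H\|_{L^2(J\times S)}\to0$. So $h\int_J\av{|H|^2}=o(\eta^2)=o(E(J))$, and \eqref{loc} holds.

Suppose now that $\lambda\to0$. Rotating $u^h$ does not change $g$, so we assume $R(0)=Id$. Lemma \ref{rig} on $J$ and \eqref{f1} give
$$\|H\|_{L^2}\le C\lambda,\qquad\|F-\bar R\|_{L^2}\le C\eta\lambda,\qquad\|\nabla\bar R\|_{L^2}\le C\lambda,$$
with $C$ independent of $T$. By \eqref{f4},
$$\sup_J|R-Id|\le C(\sqrt T\eta\lambda+\lambda^2)=o(\lambda).$$
Hence $(\bar R-Id)/\lambda$ converges weakly in $W^{1,2}$ to a field $\Xi(x,s)$ with $\|\Xi\|_{W^{1,2}}\le C$. Both $(F-Id)/\lambda$ and $H/\lambda$ converge to $\Xi$ strongly in $L^2$. By \eqref{symH}, $\Xi$ is skew.

By \eqref{dy}, the maps $(y-xe_1-X)/\lambda$ converge in $W^{1,2}$, up to constants, to a map $V(x,s)$ with
$$\partial_xV=\Xi e_1,\qquad\partial_sV=\Xi\tau .$$
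So $\|\nabla V\|_{W^{1,2}}\le C$, and \eqref{inf} holds. Its last condition comes from the first identity in \eqref{f2} at $x=0$.

Next we identify the limit of $B$. Let $G^h=(F-\bar R)/(\eta\lambda)$, and let $G$ be its weak limit in $L^2$. Cross differentiation of \eqref{dy} gives
$$\partial_tF\,e_1=\eta\,\partial_xF\,n,\qquad(1-\eta tk)\,\partial_tF\,\tau=\eta\,\partial_sF\,n$$
in distributions. Therefore $\partial_tG\,e_1=\partial_x\Xi\,n$ and $\partial_tG\,\tau=\partial_s\Xi\,n$. As $\Xi$ is skew, this yields $\partial_tG_{tan}=-n\cdot\nabla^2V$. On the other hand,
$$U+\tfrac12U^2=\tfrac12(\bar R^T\bar R-Id)+\eta\lambda\sym(\bar R^TG^h)+\tfrac12\eta^2\lambda^2(G^h)^TG^h .$$
The first term on the right does not depend on $t$. The terms $U^2$ and $\eta^2\lambda^2(G^h)^TG^h$ are $o(\eta\lambda)$ in $L^1$, and so is $U-U^\flat$, by \eqref{trunc}. Multiply by $12t/(\eta\lambda)$ and integrate in $t$. Since $B/(\eta\lambda)$ is bounded in $L^2$, we obtain
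$$B_{tan}/(\eta\lambda)\rightharpoonup-n\cdot\nabla^2V\qquad\text{weakly in }L^2 .$$

Finally, $Q_3(B)\ge Q_2(s,B_{tan})$ and $h/\eta^2\to1/\mu$. By lower semicontinuity,
\begin{multline*}
\liminf\frac1{\eta^2\lambda^2}\int\varphi_T^2g\,dx\\
\ge\frac1\mu\iint\varphi_T^2\Big(\frac\mu{12}Q_2(s,n\cdot\nabla^2V)+\sigma|\partial_xV|^2+2q\,\partial_xV\cdot\partial_sV\Big).
\end{multline*}
By Lemma \ref{lin}, the right-hand side is at least $-C/T$. This proves \eqref{loc}.
\end{proof}

\begin{teo}\label{comp}
Assume \eqref{hyp}. Up to translations and subsequences, $u^h\circ\psi^h\to r$ in $W^{1,2}(\Omega)$, where $|r'|=1$, and $R^he_1\to r'$ locally uniformly.

If $\gamma$ is closed, then moreover $u^h\to(r,R)$, where $R:(0,L)\to SO(3)$ is continuous and of bounded variation. In this case $A^h\overset{*}{\rightharpoonup}R^TDR$ locally as measures.
\end{teo}

\begin{proof}
Let $\I$ be any compact subinterval of $(0,L)$. If $\mu=+\infty$, then \eqref{f3} and \eqref{bounds} give
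$$\limsup\int_\I|(R^h)'e_1|\,dx_1\le C|\I|^{1/2}.$$
For closed $\gamma$, \eqref{f4} gives the same bound for $A^h$.

Let $\gamma$ be closed and $\mu<+\infty$. On an arc where $k\ne0$, the functions $1,\gamma_2,\gamma_3$ are linearly independent. So there is a smooth $\phi(s)$, supported in $\{k\ne0\}$, with $\int\phi=1$ and $\int\phi\gamma=0$. Let $0\le\zeta\in C_c^\infty(0,L)$. For every $N>0$ the stress field $-N\zeta\phi\,e_1\otimes e_1$ is stable, since it vanishes on the flat walls. Apply Proposition \ref{stab}, use $\iint Q_3(B)\le Ch$, and let $N\to\infty$. We get
$$\limsup\int\zeta\av{\phi|He_1|^2}\,dx\le0 .$$
Lemma \ref{work}, with $\sigma=\zeta(1-\phi)$ and $q=0$, gives $\int\zeta\av{(1-\phi)H_{11}}\,dx\to0$. By \eqref{symH}, $|He_1|^2=2U_{11}+|Ue_1|^2-2H_{11}$. Multiplying this identity by $\zeta(1-\phi)$ and combining the last two limits, we find
$$\limsup\int\zeta\av{|He_1|^2}\,dx\le C\|\zeta\|_{L^2(0,L)} .$$
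Now \eqref{f4}, \eqref{bounds} and the Cauchy--Schwarz inequality yield
$$\limsup\int_\I|A^h|\,dx_1\le C|\I|^{1/4}.$$

In all cases, the Arzel\`a--Ascoli argument shows that a subsequence of $R^he_1$ converges locally uniformly to a continuous limit of bounded variation. For closed $\gamma$ the same holds for $R^h$. Uniform convergence of $R^h$ and weak$^*$ convergence of $(R^h)'$ then give the convergence of $A^h$.

By \eqref{bounds}, $\nabla u^h\circ\psi^h-R^h\to0$ in $L^2(\I\times S)$. The functions $|\nabla u^h\circ\psi^h|^2$ are equi-integrable on $\Omega$, because $\dist(\nabla u^h\circ\psi^h,SO(3))\to0$ in $L^2(\Omega)$. The remaining assertions follow from this and Poincar\'e's inequality.
\end{proof}

\section{Liminf inequality}\label{s6}

\begin{teo}\label{liminf}
\emph{(i)} Let $\gamma$ be open and $\mu=+\infty$. If $u^h\to r$, then
$$\liminf h^{-2}\Eh(u^h)\ge\mathcal J_0(r).$$

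\emph{(ii)} Let $\gamma$ be closed, $\mu>0$ and $u^h\to(r,R)$. Assume either that $\K_\mu$ contains all skew matrices, or that $R\in W^{1,2}((0,L);SO(3))$ and $R^TR'\in\K_\mu$ a.e. Then
$$\liminf h^{-2}\Eh(u^h)\ge\mathcal J(r,R).$$
\end{teo}

\begin{proof}
Passing to a subsequence, we may assume \eqref{hyp} and the conclusions of Theorem \ref{comp}. Recall that $h^{-2}\Eh(u^h)=E/h$.

(i) The frames need not converge, so we work with a vector that does. On a compact interval $\I\subset(0,L)$ define
$$p^h(x_1)=-\frac1h\sum_{j=2,3}\frac{\av{\gamma_jU^\flat_{11}}(x_1/h)}{I_j}\,R^h(x_1)e_j .$$
By Bessel's inequality, $h^2I_{\min}|p^h|^2\le\av{(U^\flat_{11})^2}$. Hence \eqref{trunc} gives
$$\frac Eh\ge\big(\tfrac12-o(1)\big)\,\mathbb EI_{\min}\int_\I|p^h|^2\,dx_1 .$$
By \eqref{f2}, \eqref{symH} and \eqref{bounds}, $(R^h)'e_1-p^h\to0$ in $L^1(\I)$. Here we use that $h/\eta^2\to0$. So $p^h\rightharpoonup r''$ weakly in $L^2(\I)$. We conclude by lower semicontinuity, letting $\I$ exhaust $(0,L)$.

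(ii) Let $A_*\in C_c^\infty((0,L);\K_\mu)$, and put $\Sigma=\Sigma_{A_*}$ and $G_*=G_{A_*}$. Write $\bar U=\int U^\flat\,dt$. Orthogonality in $t$ and convexity give
$$\frac1{2h}\int_{-1/2}^{1/2}Q_3(U^\flat)\,dt\ge\frac{Q_3(\bar U)}{2h}+\frac{Q_3(B)}{24h}\ge\Sigma:\bar U-\frac h2Q_3(G_*)+\frac{Q_3(B)}{24h}.$$
By \eqref{bounds} and \eqref{symH},
\begin{align*}
\iint\Sigma:\bar U\,ds\,dx&=\int\av{\Sigma:U}\,dx+o(1)\\
&=\int\av{\Sigma:H}\,dx+\frac12\int\av{\Sigma:H^TH}\,dx+o(1).
\end{align*}
With $g$ as in Proposition \ref{stab}, we deduce from \eqref{trunc} that
$$\frac Eh\ge\int\av{\Sigma:H}\,dx-\frac12\int_0^LQ_\gamma(A_*)\,dx_1+\frac1{2h}\int g\,dx-o(1).$$
Proposition \ref{stab}, Lemma \ref{work}, \eqref{bil} and Theorem \ref{comp} now yield
$$\liminf\frac Eh\ge\int_0^LQ_\gamma(A_*,R^TDR)-\frac12\int_0^LQ_\gamma(A_*)\,dx_1 .$$

If $\K_\mu$ is the whole space, take the supremum over $A_*$. As $Q_\gamma$ is positive definite, this shows that $R\in W^{1,2}$ and gives the claim. In the other case, let $A_*\to R^TR'$ in $L^2$. Cutting off and mollifying keep the values in $\K_\mu$, which is closed, convex and contains $0$.
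\end{proof}

\section{Construction of the recovery sequence}\label{s7}

\begin{teo}\label{limsup}
Let $R\in W^{1,2}((0,L);SO(3))$, $r'=Re_1$ and $A=R^TR'$.
\begin{enumerate}
\item[(i)] For every $\gamma$ and $\mu$ there are $u^h\to(r,R)$ with
$$\limsup h^{-2}\Eh(u^h)\le\frac12\int_0^LQ_\gamma(A)\,dx_1 .$$
\item[(ii)] Let $\gamma$ be closed and $0\le\mu<+\infty$. If $A\notin\K_\mu$ on a set of positive measure, then the inequality in \emph{(i)} can be made strict.
\item[(iii)] If $\gamma$ is open, then for every curve $r$ there are $u^h\to r$ with
$$\limsup h^{-2}\Eh(u^h)\le\mathcal J_0(r).$$
\end{enumerate}
\end{teo}

\begin{proof}
{\bf Step 1: the rod.} Let $R$ be smooth, and let $a,\alpha,\beta$ be given by Lemma \ref{cell} for $A(x_1)$. Define
\begin{equation}\label{ans}
u^h\circ\psi^h=r+h\int_0^{x_1}aRe_1+hR\,\big(\gamma+\eta tn+h\beta+h\eta t\alpha+\Phi\big),
\end{equation}
where for now $\Phi=0$. Then, uniformly,
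$$R^TF=Id+h\mathsf G+o(h),\qquad\mathsf G=(ae_1+A\gamma)\otimes e_1+\partial_s\beta\otimes\tau+\alpha\otimes n .$$
Since $\sym\mathsf G=G_A$, a Taylor expansion gives (i). Smooth rotation fields are dense in $W^{1,2}$, so a diagonal argument proves (i) in general.

{\bf Step 2: buckled walls.} Let $\mu<+\infty$, and let $v\in C_c^\infty((0,\ell)\times\mathcal W)$ for a flat wall $\mathcal W$. Extend $v$ periodically in $x$ with period $\ell$. On $\mathcal W$ the basis $e_1,\tau,n$ is constant, and we use it to regard $\nabla v$ and $\nabla^2v$ as a vector and a matrix in three dimensions. Choose a vector $d(x,s)$, linear in $\nabla^2v$, such that $D=-\nabla^2v+d\otimes n$ satisfies $Q_3(D)=Q_2(s,\nabla^2v)$.

For smooth $\chi(x_1)$, take in \eqref{ans}
$$\Phi=\sqrt h\,\chi(x_1)\Big(vn-\eta t\nabla v+\tfrac12\eta^2t^2d\Big)(x_1/h,s).$$
Let $\Xi=n\otimes\nabla v-\nabla v\otimes n$. Since $\sqrt h\,\eta=h\sqrt\mu+o(h)$, we have
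\begin{align*}
R^TF&=Id+\sqrt h\,\chi\Xi+h\big(\mathsf G+\sqrt\mu\,\chi tD\big)+o(h),\\
\tfrac12(F^TF-Id)&=h\big(G_A+\tfrac12\chi^2\Xi^T\Xi+\sqrt\mu\,\chi t\sym D\big)+o(h).
\end{align*}
Moreover $\Sigma_A:\Xi^T\Xi=\sigma v_x^2+2qv_xv_s$. Averaging over $t$ and over the period gives
\begin{equation}\label{wr}
\lim h^{-2}\Eh(u^h)=\int_0^L\Big(\frac12Q_\gamma(A)+\frac{\chi^2}{2\ell}\,\Pi_{\Sigma_A}(v)+C_v\chi^4\Big)dx_1 ,
\end{equation}
where $\Pi_{\Sigma_A}(v)$ is computed over one period and $C_v$ is independent of $A$ and $\chi$. The quantity $\Pi_{\Sigma_A}(v)$ is affine in $A$. By density, the right-hand side of \eqref{wr} is therefore an upper bound for the $\Gamma$-limsup for all $R\in W^{1,2}$ and $\chi\in L^4$.

Stability can be tested with countably many functions $v$. Under the assumption of (ii), one of them satisfies $\Pi_{\Sigma_{A(x_1)}}(v)<0$ on a set of positive measure. Taking for $\chi$ a small multiple of the indicator of that set proves (ii).

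{\bf Step 3: open sections.} Let $\mathcal J_0(r)<+\infty$, and suppose for definiteness that $I_2=I_{\min}$. Choose a $W^{1,2}$ frame with $Re_1=r'$. We can approximate $A$ in $L^2$ by smooth skew fields for which $(A_{12},A_{13})$ never vanishes, because a smooth curve in $\R^2$ has an image of measure zero. Solving $R'=RA$, we approximate $r$ in $W^{2,2}$ by smooth unit speed curves with nonvanishing curvature. The Frenet frame of such a curve has $A_{13}=0$ and $|A_{12}|=|r''|$. Then (iii) follows from (i), \eqref{Qopen} and a diagonal argument.
\end{proof}

Theorems \ref{comp}, \ref{liminf} and \ref{limsup}, together with Remark \ref{remK}, give our main result.

\begin{cor}\label{main}
\begin{enumerate}
\item[(a)] If $\gamma$ is open and $\delta_h\gg h^{3/2}$, then $h^{-2}\Eh$ $\Gamma$-converges to $\mathcal J_0$.
\item[(b)] If $\gamma$ is closed and has a flat wall, then $h^{-2}\Eh$ $\Gamma$-converges to $\mathcal J$ if and only if $\delta_h\gg h^{3/2}$.
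\item[(c)] If $\gamma$ is closed and has no flat wall, then $h^{-2}\Eh$ $\Gamma$-converges to $\mathcal J$ whenever $\mu>0$.
\item[(d)] Let $\gamma$ be closed, $0<\mu<+\infty$ and $\mathcal J(r,R)<+\infty$. Then the $\Gamma$-limit at $(r,R)$ exists and equals $\mathcal J(r,R)$ if and only if $R^TR'\in\K_\mu$ a.e.
\end{enumerate}
In all cases with $\mu>0$ listed here, sequences with $\Eh(u^h)\le Ch^2$ are precompact up to translations.
\end{cor}

\begin{oss}
Consider a dead load $h^2f(x_1)$ with $f\in L^2$ and $\int_0^Lf=0$. Its work is at most $Ch^2(1+\Eh(u)^{1/2})$, so almost minimizers of the total energy satisfy $\Eh\le Ch^2$. Whenever the $\Gamma$-convergence in (a)--(c) holds, they converge, up to translations and subsequences, to minimizers of the loaded rod.
\end{oss}

\section{Construction of folds}\label{s8}

By a \emph{polygon} we mean a continuous piecewise affine map $r:(0,L)\to\R^3$ with $|r'|=1$ and finitely many corners.

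\begin{teo}\label{folds}
Let $r$ be a polygon. There are $u^h\to r$ such that:
\begin{enumerate}
\item[(i)] $\Eh(u^h)\le C\delta_h^2h^{-1}|\log h|$, if $\gamma$ is an open circular arc;
\item[(ii)] $\Eh(u^h)\le C\delta_h^2h^{-1}$, if $r$ has one corner and $\gamma$ is an arc of logarithmic spiral, that is, $1/k$ is a nonconstant affine function of $s$;
\item[(iii)] $\Eh(u^h)\le C\delta_h^{3/2}h^{-1/2}$, for every $\gamma$.
\end{enumerate}
\end{teo}

\begin{proof}
We construct a $W^{2,\infty}$ surface $Y(x,s)$ and set $y=Y+\eta tN$, where $N$ is the unit normal in the direction of $\partial_xY\times\partial_sY$. Let $\mathsf g$ and $\mathsf b$ be the fundamental forms of $Y$, and let $\mathsf b_0=\operatorname{diag}(0,k)$. Then
$$(Fe_1|F\tau)=\nabla Y\,(Id-\eta t\,\mathsf g^{-1}\mathsf b)(Id-\eta t\,\mathsf b_0)^{-1},\qquad Fn=N .$$
If $|\mathsf g-Id|+\eta|\mathsf b|$ is uniformly small, it follows that
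\begin{equation}\label{shell}
\Eh(u)\le Ch\int_0^{L/h}\!\!\int\big(|\mathsf g-Id|^2+\eta^2|\mathsf b-\mathsf b_0|^2\big)\,ds\,dx .
\end{equation}

{\bf Step 1: developable strips.} In Steps 1--3 we let $s$ range in $(-\frac12,\frac12)$. We use the classical description of a developable strip by its rulings; compare \cite{FHMP}. Let $\kappa(\xi)$ be bounded, and let $\ell(\xi)$ be Lipschitz with $\|\ell_\xi\|_\infty<2$. Then $x=\xi+s\ell(\xi)$ defines a bi-Lipschitz change of variables in $\R\times(-\frac12,\frac12)$. Let $P=(p_1|p_2|p_3):\R\to SO(3)$ solve
$$\partial_\xi p_1=\kappa p_3,\qquad\partial_\xi p_2=-\kappa\ell p_3,\qquad\partial_\xi p_3=-\kappa(p_1-\ell p_2),$$
and define
$$Y(\xi+s\ell(\xi),s)=\int_0^\xi p_1+s(\ell p_1+p_2).$$
Since $\partial_\xi(\ell p_1+p_2)=\ell_\xi p_1$, differentiation gives $\nabla Y=(p_1|p_2)$. So $\mathsf g=Id$, and
\begin{equation}\label{II}
\mathsf b=\frac\kappa{1+s\ell_\xi}\begin{pmatrix}1&-\ell\\-\ell&\ell^2\end{pmatrix}.
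\end{equation}
The direction of the rulings, $d=(\ell p_1+p_2)/\sqrt{1+\ell^2}$, satisfies
\begin{equation}\label{rul}
|\partial_\xi d|=\frac{|\ell_\xi|}{1+\ell^2},\qquad|d-(\operatorname{sgn}\ell)\,p_1|\le\frac C{|\ell|}.
\end{equation}

Where $\ell=\pm1$, the frame turns about the body axis $(\pm1,1,0)$. These two axes are orthogonal, so by Euler angles every rotation is a product of three such turns. Between the turns we can change $\ell$ with slope $\pm1$, keeping $\kappa=0$. Hence any two frames can be joined over an interval of length $11$, with $|\ell|\le1$, $|\ell_\xi|\le1$, $|\kappa|\le\pi$, and with prescribed values $\ell\in\{-1,1\}$ at the ends. We call such an interval a \emph{hinge}.

{\bf Step 2: circular arcs.} We may assume that $r$ has a corner. Place a hinge at $\xi=x_1/h$ for each corner $x_1$ of $r$. Outside the hinges, set
$$\ell(\xi)=\sqrt{1+\dist(\xi,\text{hinges})},\qquad\kappa=k/\ell^2 .$$
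There \eqref{II} gives
$$|\mathsf b-\mathsf b_0|^2\le C(\ell^{-2}+\ell_\xi^2)\le\frac C{1+\dist(\xi,\text{hinges})}.$$
So \eqref{shell} yields the bound in (i).

On each component of the complement of the hinges, $P$ is determined up to a constant rotation. Choose it so that, where $\ell$ is largest, $d$ is the direction of the corresponding side of $r$. On the two unbounded components this refers to the limit of $d$ at infinity, which exists by \eqref{rul}. The function $\ell$ is monotone on at most two subintervals of each component, so \eqref{rul} gives $|p_1-r'|\le C/\ell$, with $r'$ the direction of that side. We use the hinges to join the frames. Then $\partial_1(u^h\circ\psi^h)=p_1+O(\eta)$ converges to $r'$ boundedly and almost everywhere. After a translation, $u^h\to r$.

{\bf Step 3: spirals.} Reversing the orientation if necessary, we have $k=k_0/(1+cs)$ with $0<c<2$. Use one hinge, with $\ell=-1$ at its left end and $\ell=1$ at its right end. Outside it take $\ell_\xi=c$ and $\kappa=k_0/\ell^2$. By \eqref{II}, $\mathsf b_{22}=k$ exactly, and the other entries of $\mathsf b$ are $O(1/|\ell|)$. Thus $\iint|\mathsf b-\mathsf b_0|^2\le C$. By \eqref{rul}, $p_1$ has limits as $\xi\to\pm\infty$, and the hinge allows us to prescribe them. This proves (ii).

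{\bf Step 4: general sections.} We use Pogorelov's mirror reflection \cite{Po}. As in \cite{CM}, the crease is rounded by a curve of the same length.

Let $Z=xe_1+\gamma(s)$, and let $m$ be a unit vector with $m_1>0$. Using $\rho=m\cdot Z$ as a coordinate in place of $x$, we have $Z=c(s)+\rho e_1/m_1$, where $c$ is a regular curve in the plane $m^\perp$. Let $\mathbf t=\dot c/|\dot c|$ and $b=m\times\mathbf t$. Write
$$e_1/m_1=\lambda_0\mathbf t+\lambda_1(\cos\theta\,b+\sin\theta\,m),$$
where $\lambda_0$, $\lambda_1>0$ and $\theta\in(0,\pi)$ are smooth functions of $s$.

We need an angle $\vartheta(\varrho,s)$, odd and Lipschitz in $\varrho$ and smooth in $s$, such that
$$\vartheta=-\theta\quad\text{for }\varrho\ge1,\qquad\int_0^1\cos\vartheta\,d\varrho=\cos\theta .$$
For $\varrho>0$ take $\vartheta=-\theta\min\{\varrho/\varepsilon,1\}-\nu\phi(\varrho)$, where $\phi\ge0$ is a nonzero bump function in $(\frac12,1)$. The integral condition becomes
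$$\varepsilon\Big(\frac{\sin\theta}\theta-\cos\theta\Big)+\int_0^1\big(\cos(\theta+\nu\phi)-\cos\theta\big)\,d\varrho=0 .$$
Since $\sin\theta$ is bounded below, the implicit function theorem gives a smooth solution $\nu(s)$ for a small fixed $\varepsilon$.

For $w>0$ define
\begin{gather*}
\Gamma(\varrho,s)=-\cos\theta\,b-\sin\theta\,m+\int_{-1}^\varrho(\cos\vartheta\,b+\sin\vartheta\,m),\\
Y=c+\rho\lambda_0\mathbf t+w\lambda_1\Gamma(\rho/w,s).
\end{gather*}
Then $Y=Z$ for $\rho\le-w$, and $Y$ is the reflection of $Z$ across $m^\perp$ for $\rho\ge w$. In the strip $|\rho|<w$, the vectors $\partial_\rho Y$ and $\partial_\rho Z$ have the same length and the same component along $\mathbf t$. Both $\partial_sY$ and $\partial_sZ$ equal $\dot c+O(w)$. So $|\mathsf g-Id|\le Cw$ and $|\mathsf b|\le C/w$ in the strip. With $w=\sqrt\eta$, the strip contributes $Ch(w^3+\eta^2/w)\le Ch\eta^{3/2}$ to \eqref{shell}.

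The reflected surface has $\mathsf b=-\mathsf b_0$. We therefore make a second crease, disjoint from the first and at bounded distance from it. The part between them contributes $O(h\eta^2)$. Beyond the second crease the deformation is a rigid motion. A reflection of the type above can send $e_1$ to any other unit vector, so a product of two can send $e_1$ to any unit vector. Placing one pair of creases at each corner of $r$ proves (iii).
\end{proof}

\begin{cor}
Let $\epsilon_h\to0$. Assume either that $\epsilon_h^2\gg\delta_h^{3/2}h^{-1/2}$, or that $\gamma$ is an open circular arc and $\epsilon_h^2\gg\delta_h^2h^{-1}|\log h|$. Then $\epsilon_h^{-2}\Eh$ $\Gamma$-converges to the functional which equals $0$ if $|r'|\le1$ a.e., and $+\infty$ otherwise.

In particular, this is the $\Gamma$-limit of $h^{-2}\Eh$ for every $\gamma$ if $\delta_h\ll h^{5/3}$, and for a tape spring if $\delta_h^2|\log h|\ll h^3$.
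\end{cor}

\begin{proof}
If $\Eh(u^h)\to0$ and $u^h\to r$, then $|r'|\le1$ by the coercivity of $W$ and weak lower semicontinuity. Polygons are uniformly dense among such curves. So the upper bound follows from Theorem \ref{folds} and a diagonal argument.
\end{proof}

\begin{oss}
Let $\gamma$ be an arc of logarithmic spiral and $\mu<+\infty$. By Theorem \ref{folds}(ii), a curve with a corner is the limit of deformations with $\Eh\le Ch^2$, although $\mathcal J_0$ is infinite on it. So the hypothesis $\delta_h\gg h^{3/2}$ in Corollary \ref{main}(a) is necessary for this section.

Combining Proposition \ref{straight} with Theorems \ref{limsup} and \ref{folds}, we also find that the least energy at which the axis can bend is of order $\min\{h^2,\delta_h^2/h\}$. This holds exactly for spirals, and up to the factor $|\log h|$ for tape springs.
\end{oss}

\end{document}
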